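# Optimal Disclosure and Its Limits in AI-Mediated Teams

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm that briefs its employees through an assistant also changes what they will tell each other. Sinchaisri and Wang (2026) derive the optimal briefing for a two-worker team when the project state is uniform, workers share the firm's direction, and the pooling interval is interior. We remove all three conditions. For every prior with finite variance, the firm's value is the minimum of an explicit convex function of at most three variables, and a minimizer identifies every optimal policy. When directions are aligned, we also solve the problem with worker acceptance over all signals, and the problem in which the assistant speaks both before and after the reports. We then compare these policies with richer mechanisms. Selective forwarding can help at every coordination weight, where this was previously known only below about 0.652. With uncertain preferences, briefing followed by unchanged forwarding is optimal among all mechanisms for some atomless aligned prior if and only if the coordination weight is below 1/3.

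## 1. Introduction

An assistant that serves a team must decide how much of the firm's forecast to share. The forecast helps employees adapt their plans, but it also determines how much they gain by overstating their own preferences. The best briefing may therefore be less precise than the firm's information.

Sinchaisri and Wang (2026), henceforth SW, model this tradeoff. Two workers each know a local condition and a preference type. The firm commits to a public signal about a project state. The workers then exchange unverifiable reports and choose their actions. SW's main result, their Proposition 2, shows that under weak coordination the firm pools an interval of states around the threshold for truthful preference reporting. It assumes a uniform prior, agreement between workers and firm on the direction of action, and an interval that fits inside the support. Their Appendix B allows disagreement on direction. It keeps the uniform prior, and finds the optimal pools only when they are interior, disjoint, and confined to two adjacent quadratic pieces of the payoff.

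Our main result, Proposition 1, solves this problem without any of these conditions. The firm draws a line through each discontinuity of its payoff and chooses the slopes to minimize one expectation. There are at most three such lines, and they determine which states are pooled. Under alignment the answer is a single interval given by two equations. Without alignment the form of the answer can change: even for a uniform prior, no partition into intervals need be optimal (Proposition 2).

Two further restrictions can be lifted under alignment. SW impose worker acceptance within a family of centered intervals, and Proposition 3 optimizes over all signals. SW study delayed disclosure for a fixed reporting rule and balanced types, and Proposition 4 optimizes early disclosure, late disclosure, and reporting together. The optimal policy sends one binary message before the reports and reveals the state afterward. It also removes the conflict over acceptance.

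Finally, we ask whether the assistant should forward reports unchanged. SW show that selective forwarding can help when the coordination weight is below about 0.652. Proposition 5 covers the remaining weights. Proposition 6 allows every mechanism with commitment and identifies 1/3 as the exact weight from which SW's protocol is always improvable. Below that weight it gives a region in which our two-stage policy is optimal among all mechanisms. We do not find the unrestricted optimum outside this region.

### 1.1. Related literature

The model and its continuation payoffs are due to SW. So are the ideas of delaying the forecast and of letting a delivered label depend on both a report and the state. Their model joins cheap talk (Crawford and Sobel 1982) and persuasion (Kamenica and Gentzkow 2011) in an organization that trades off adaptation against coordination (Alonso et al. 2008, Rantakari 2008). Chen (2012) studies the effect of public news on an expert's report. Jain and Roy (2026) design such news for one expert, and also consider a principal who keeps the raw data.

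Our disclosure result uses the convex price functions of Dworczak and Martini (2019); see also Kolotilin (2018). What we add is that, in this model, an explicit family with at most three parameters always contains an optimal price function. The step that assigns states to messages follows the generalized Neyman–Pearson argument (Dantzig and Wald 1951). Nested pools are the bi-pooling policies of Kleiner et al. (2021) and Arieli et al. (2023). Candogan and Strack (2023) obtain finite-dimensional programs when actions are finite, and treat side constraints.

The last two results concern mediation (Myerson 1982, Goltsman et al. 2009). Their gains come from inducing correlation between two posterior means, as in Rayo and Segal (2010). Our bound over all mechanisms places action-dependent multipliers on obedience constraints, a method developed by Smolin and Yamashita (2022) and Kolotilin et al. (2025). Bonatti et al. (2026) study elicitation in related games with Gaussian uncertainty.

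## 2. Model

### 2.1. Setup

Worker $i\in\{1,2\}$ privately observes a type $T_i\in\{-1,1\}$ and a local condition $X_i\in\{-1,1\}$. The coworker is $j$. We have $\Pr(T_i=1)=q_i$ and $\Pr(X_i=1)=1/2$, and write $m_i=2q_i-1$. The assistant observes a state $\theta\ge0$ with distribution $F$ and finite variance. All five variables are independent. Let $\Theta$ be the smallest closed interval that carries $F$, with endpoints $\theta_L\le\theta_H\le\infty$.

We choose units so that SW's scale parameters $h$ and $\beta$ equal one. The firm's target for worker $i$ is $H_i=\theta X_i$, and the worker's own target is $D_i=(\theta+T_i)X_i$. For a coordination weight $\gamma\in(0,1)$, the losses of worker and firm are

$$
\ell_i=(1-\gamma)(a_i-D_i)^2+\gamma(a_i-a_j)^2,\qquad
L=\frac{1-\gamma}{2}\sum_i(a_i-H_i)^2+\gamma(a_1-a_2)^2 .
$$

The prior is *aligned* if $\theta_L\ge1$.

### 2.2. Disclosure and replies

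Under *early disclosure*, which is SW's baseline, the firm commits to a possibly randomized public signal $s$ about $\theta$. Each worker then sends one of four reports, using a pure strategy. The reports are forwarded unchanged, and the workers choose actions simultaneously. As in SW, we select the equilibrium the firm prefers. *Direct exchange* is the case of an uninformative signal. Sections 5–7 enlarge this protocol.

## 3. Reporting and operating decisions

Define

$$
\kappa=\frac{\gamma}{1+\gamma},\quad
b=\frac{\kappa^2(1-\gamma)(1-2\gamma-\gamma^2)}2,\quad
k=\frac{\kappa^2(1-\gamma)(3-\gamma^2)}2,\quad
A=(1-\gamma)^3+2k .
$$

Then $k>|b|$, and $b>0$ exactly when $\gamma<\sqrt2-1$. Put $S_i=q_i(1-q_i)$ and $b^+=\max\{b,0\}$.

Fix a signal with posterior mean $\mu$. Let $d_i=(\mu+T_i)X_i$, and let $\widehat D_i$ be the expectation of $d_i$ given worker $i$'s report. Four reporting rules matter. The table lists them with their values to the firm.

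| Rule | What is revealed | Value |
|---|---|---|
| Factual | $X_i$ | $\Delta_i^{\rm fact}=(\mu+m_i)(k\mu+bm_i)$ |
| Full | $T_i$ and $X_i$ | $\Delta_i^{\rm full}=\Delta_i^{\rm fact}+4bS_i$ |
| Product | $T_iX_i$ | $\Delta_i^{\rm prod}=(1+m_i\mu)(b+km_i\mu)$ |
| High-type | $T_i$, and $X_i$ if $T_i=1$ | $\Delta_i^{\rm high}=q_i(\mu+1)(k\mu+b)$ |

The next lemma collects the facts we take from SW (their Lemma 1 and Appendices A.2, A.3, A.6, and B.2). They hold posterior by posterior and do not use uniformity.

**Lemma 1 (Continuation play; SW).**

1. *For any reporting rules, the equilibrium actions are $a_i=(1-\gamma)d_i+\kappa(\gamma\widehat D_i+\widehat D_j)$. The part of worker $i$'s optimized loss that depends on their report is $\gamma(1-\gamma)(d_i-\kappa\widehat D_i)^2$.*
2. *Up to an affine function of $\mu$ that does not depend on the rules, the firm's conditional loss is*
$$(1-\gamma)\mathbb E[\theta^2\mid s]-(1-\gamma)^3\mu^2-\Delta_1-\Delta_2,\qquad \Delta_i=\mathbb E[(k\mu+bT_i)X_i\widehat D_i].$$
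3. *Let $\mu_-=1/(1+\gamma)$, $\mu_3=(2+\gamma)/(2+3\gamma)$, and $\mu_c=1+\gamma$. If $0<q_i<1$, the largest equilibrium value of $\Delta_i$ is*
$$
G_i(\mu)=\begin{cases}
\max\{0,\Delta_i^{\rm prod}\},&0\le\mu<\mu_-,\\
\max\{0,\Delta_i^{\rm full}\},&\mu_-\le\mu<\mu_3,\\
\max\{0,\Delta_i^{\rm high}\},&\mu_3\le\mu<1,\\
\Delta_i^{\rm fact}+4b^+S_i\mathbf 1\{\mu\le\mu_c\},&\mu\ge1 .
\end{cases}
$$
*If $q_i\in\{0,1\}$, it is $G_i=\max\{0,\Delta_i^{\rm full}\}$. The two workers' values can be attained together.*
4. *Under factual reporting, each worker's conditional loss is $(1-\gamma)\mathbb E[\theta^2\mid s]-A\mu^2$ plus an affine function of $\mu$. Full reporting by both lowers worker $i$'s loss by*
$$J_i=4\kappa^2(1-\gamma)\{(2+\gamma)S_i+(1-\gamma-\gamma^2)S_j\}.$$

The firm therefore chooses its signal to maximize $\mathbb E[G(\mu)]$, where

$$G(\mu)=(1-\gamma)^3\mu^2+G_1(\mu)+G_2(\mu).$$

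Let $Z$ be the set of discontinuities of $G$. The following properties are implicit in SW's Appendix B.3, and we verify them in Appendix A.1.

**Lemma 2 (Shape of the payoff).** *The function $G$ is nonnegative, upper semicontinuous, and piecewise quadratic with finitely many pieces. The set $Z$ has at most three points, all in $\{\mu_-,\mu_3,1,\mu_c\}$. On every interval whose interior avoids $Z$, $G$ is strictly convex.*

## 4. Project disclosure and worker communication

### 4.1. Optimal disclosure for every prior

Let $Z_F$ be the set of points of $Z$ in the interior of $\Theta$. For slopes $t=(t_\zeta)_{\zeta\in Z_F}$, define on $\Theta$

$$
\Lambda_\zeta(x)=G(\zeta)+t_\zeta(x-\zeta),\qquad
P_t(x)=\max\Big\{G(x),\ \max_{\zeta\in Z_F}\Lambda_\zeta(x)\Big\},
$$

and let $I_\zeta=\{x\in\Theta:P_t(x)=\Lambda_\zeta(x)\}$. If $Z_F$ is empty, then $P_t=G$.

**Proposition 1 (Optimal disclosure for every prior).** *Let $0<\gamma<1$ and $q\in[0,1]^2$, and let $F$ be any distribution on $[0,\infty)$ with finite variance.*

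1. *The firm's value satisfies*
$$\max_{\text{signals}}\ \mathbb E[G(\mu)]=\min_{t\in\mathbb R^{Z_F}}\ \mathbb E[P_t(\theta)].\tag{1}$$
*Both extrema are attained, and the right side is a convex problem in at most three variables.*
2. *Each $I_\zeta$ is an interval, possibly empty. A signal and a vector $t$ both attain (1) if and only if almost every posterior is either a point mass at a state where $P_t=G$, or is concentrated on some $I_\zeta$ and has mean $\zeta$.*
3. *Some optimal signal uses at most three messages other than those that reveal $\theta$. If $F$ is atomless and $t$ is a minimizer, then up to null sets every optimal signal reveals exactly the states outside $\bigcup_\zeta I_\zeta$.*

The proof is in Appendix A.2.

The slope $t_\zeta$ prices the requirement that message $\zeta$ have mean $\zeta$. Each state goes to the message whose line is highest, and it is revealed if $G$ lies above all the lines. This rule needs no adjustment when a pool reaches a boundary, crosses a kink, or meets another pool.

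For example, take $F=U[0,2]$, $\gamma=0.9$, and $q_1=q_2=1/2$. Here $Z_F=\{1\}$. The equation $G(1-w)+G(1+w)=2G(1)$ becomes $0.001(1-w)^2+A(1+w)^2=2A$, with root $w\approx0.4118$. The line through these three points of $G$ has $I_1=[1-w,1+w]$, so pooling this interval is optimal. SW use this pool only as a comparison policy (their Appendix F.4). It is in fact optimal among all early signals.

### 4.2. When targets are aligned

Put $J=4b^+(S_1+S_2)$. Under alignment, the firm maximizes $Av+Jp$, where $v=\operatorname{Var}(\mu)$ and $p=\Pr(\mu\le\mu_c)$.

**Corollary 1 (Optimal disclosure on any aligned support).** *Let $F$ be aligned. If $J=0$ or $\mu_c\notin(\theta_L,\theta_H)$, full disclosure is optimal. Otherwise an optimal signal pools an interval $I=[\mu_c-w_-,\mu_c+w_+]$ to mean $\mu_c$ and reveals the other states, randomizing if necessary at atoms on the endpoints. Here $w_-\ge0$ and $w_+>0$. For atomless $F$, the pool is determined up to null sets by*

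$$w_+(w_++w_-)=J/A,\qquad \mathbb E[(\theta-\mu_c)\mathbf 1\{\theta\in I\}]=0,\tag{2}$$

*and all optimal signals induce the same $(v,p)$. For uniform $F$, the pooled states form the interval centered at $\mu_c$ with half-width*

$$\min\big\{\sqrt{J/(2A)},\ \mu_c-\theta_L,\ \theta_H-\mu_c\big\}.$$

The proof is in Appendix A.3. SW's Proposition 2 gives the uniform pool when the first term is the minimum. The first equation in (2) does not involve the prior, which enters only through the balance condition.

### 4.3. When a type favors the opposite direction

Without alignment, two of the lines can coincide. One interval is then shared between two messages.

**Proposition 2 (Interval pooling can fail).** *Let $\gamma=1/2$, $q_1=q_2=1/2$, and $F=U[3/5,4/5]$. It is optimal to announce only whether $|\theta-2/3|\le3/100$. No signal that partitions the support into intervals and revealed states is optimal.*

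The proof is in Appendix A.4. The inner message elicits full reports, and the outer message elicits high-type reports.

### 4.4. Worker acceptance

Call a signal *acceptable* if neither worker's ex-ante loss exceeds their loss under direct exchange. Let $F$ be aligned and atomless. When $J=0$ or $\mu_c\notin(\theta_L,\theta_H)$, full disclosure leaves reporting as under direct exchange, so it is acceptable by Lemma 1(4).

In the remaining case $J_i>J$ for both workers. Put $\bar J=\max\{J_1,J_2\}$, and let $\sigma(J')$ be the signal given by (2) with $J'$ in place of $J$.

**Proposition 3 (Optimal acceptable disclosure).** *Let $F$ be aligned and atomless, with $J>0$ and $\theta_L<\mu_c<\theta_H$. There is a smallest $J^A\in[J,\bar J]$ for which $\sigma(J^A)$ is acceptable, and $\sigma(J^A)$ is optimal among all acceptable signals.*

The proof is in Appendix A.5. Acceptance makes the firm behave as though it valued preference reports more. The restriction to one interval thus costs nothing, even with unequal type priors.

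## 5. The timing of project information

A *two-stage policy* sends one public signal before the reports and another after them. Both depend only on $\theta$ and the firm's own randomization. Reports are still forwarded unchanged.

Let $L^f$ be the firm's expected loss under full disclosure and factual reporting. With $F^{-1}$ the quantile function, define

$$\bar p=\max\Big\{p\in[0,1]:\int_0^p\big(F^{-1}(u)-\mu_c\big)\,du\le0\Big\}.$$

**Proposition 4 (Optimal timing).** *Let $F$ be aligned. The lowest firm loss over all two-stage policies and reporting equilibria is*

$$L^f-J\bar p .$$

*It is attained by announcing first whether $\theta$ lies in the lowest $\bar p$-quantile and revealing $\theta$ after the reports. Workers report fully after the low announcement when $J>0$, and factually otherwise.*

*The firm and both workers weakly prefer this policy to every early signal, including direct exchange. The firm's preference is strict if $J>0$ and $\theta_L<\mu_c<\theta_H$.*

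The proof is in Appendix A.6.

The incentive to exaggerate depends only on the mean of $\theta$ when the report is sent. The first message can therefore be devoted to incentives and the second to adaptation. If $\mathbb E[\theta]\le\mu_c$, the first message is empty and the workers act on complete information.

In SW's example with $\gamma=0.2$, balanced types, and $F=U[1.01,1.35]$, the firm's gain over direct exchange rises from about $0.0026$ to about $0.0056$. Both workers now gain, whereas the optimal early signal harms them.

## 6. Endogenous forwarding

SW's Section 5 replaces unchanged forwarding with two separate processors. After the early signal, processor $i$ sees $\theta$ and worker $i$'s report. It privately delivers one of four labels to worker $j$. It cannot commit, and minimizes expected firm loss given the other processor's rule and the workers' strategies.

SW's Proposition 4 shows that unchanged forwarding remains an equilibrium. Their Proposition 5 states that, for each $\gamma<\bar\gamma\approx0.652$, some equilibrium strictly beats optimal early disclosure on a nonempty open set of type priors and aligned uniform supports.

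**Proposition 5 (Gains under strong coordination).** *For each $\gamma\in[1/2,1)$ there is $\bar q>0$ with the following property. If $F$ is aligned and its support contains $[3,4]$, there is $C>0$ such that, for all $q\in(0,\bar q)^2$, some early signal and separate-processor equilibrium lower firm loss by at least $Cq_1$ relative to optimal early disclosure.*

*Together with SW's Proposition 5, this gives strict gains on a nonempty open set of environments for every $\gamma\in(0,1)$.*

The proof is in Appendix A.7.

Worker 1 learns the state. Worker 2 receives a forecast that is revised upward whenever worker 1 reports the high type. Worker 2 then moves toward a coworker who will act strongly, while inferring little about that coworker's preference. The gain is of first order in the probability of the rare type and holds for a fixed prior. SW's construction has a second-order gain on a shrinking support.

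## 7. Committed mediation

A *mechanism* is any procedure of public or private messages among the assistant and the workers, to which the assistant commits. It may use randomization and any number of rounds. Workers choose their own messages and actions in Bayesian equilibrium.

**Proposition 6 (Comparison with all mechanisms).** *Let $q\in(0,1)^2$.*

1. *Let $F$ be aligned and atomless. If $\gamma\ge1/3$ or $\theta_H>\mu_c$, some mechanism strictly beats optimal early disclosure.*
2. *Let $\gamma<1/3$ and $\mathbb E[\theta]\le\mu_c$, and suppose $|\theta-\mu_c|\le\gamma^2(1-3\gamma)/2$ almost surely. Then the policy of Proposition 4 is optimal among all mechanisms.*

*Consequently, early disclosure is optimal among all mechanisms for some aligned atomless prior if and only if $\gamma<1/3$.*

The proof is in Appendix A.8.

The threshold $\sqrt2-1$ compares complete information with factual reporting. A mediator has options in between. It can make a worker unsure whether a recommendation reflects the project or the coworker's preference, and this already helps at $\gamma=1/3$.

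## 8. Conclusion

The early disclosure problem has a finite-dimensional solution for every prior, coordination weight, and pair of type beliefs. Under alignment, its interval form survives nonuniform priors, boundaries, and worker acceptance. The loss of forecast precision, however, is a cost of the protocol: a second announcement avoids it and benefits all parties.

Two problems remain open. We have not solved acceptance or timing without alignment. Outside the region in Proposition 6(2), we have not found the best unrestricted mechanism. All results use the firm's preferred equilibrium.

## Appendix A. Proofs of main-text results

### A.1. Shape of the payoff

**Proof of Lemma 2.** The four tabulated values are convex in $\mu$. For $\mu\ge1$, both $\Delta_i^{\rm fact}$ and $G_i$ are nonnegative because $k>|b|$. A known type contributes a convex function everywhere, so consider $0<q_i<1$. We have

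$$\Delta_i^{\rm full}-\Delta_i^{\rm prod}=4S_ik\mu^2,\qquad
\Delta_i^{\rm high}-\Delta_i^{\rm full}=(1-q_i)(1-\mu)(k\mu-b).\tag{3}$$

The first difference is positive at $\mu_-$. The second is positive on $[\mu_3,1)$, since $b/k<1/3<\mu_3$. At each of $\mu_-$ and $\mu_3$, therefore, $G_i$ either jumps up or vanishes at the threshold and just to its left. In the second case $G_i$ is convex near the threshold, being nonnegative and convex on the right.

Near $\mu=1$ we have $\Delta_i^{\rm high}>0$. If $b\ge0$, then $G_i=\max\{\Delta_i^{\rm high},\Delta_i^{\rm full}\}$ near 1, which is convex. If $b<0$, then $G_i$ jumps up at 1 by $-4bS_i$. At $\mu_c$ it jumps down if and only if $b>0$. So $Z$ cannot contain both 1 and $\mu_c$.

At any threshold the workers' jumps have the same direction, and $G_i$ takes the higher limit. Raising a convex function at an endpoint preserves convexity. The term $(1-\gamma)^3\mu^2$ makes convexity strict. ∎

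### A.2. Optimal disclosure for every prior

**Proof of Proposition 1.**

*Every $P_t$ is convex.* Take $x<y$ in $\Theta$, and let $K$ be the affine function that agrees with $P_t$ at $x$ and $y$. Since $K\ge\Lambda_\zeta$ at both points, $K\ge\Lambda_\zeta$ on $[x,y]$. Hence $K\ge G$ at $x$, at $y$, and at each point of $Z_F$ between them.

These points divide $[x,y]$ into closed intervals on which $G$ is convex. Thus $K\ge G$ on $[x,y]$, and so $K\ge P_t$ there. This proves convexity. Each $I_\zeta$ is the zero set of the nonnegative convex function $P_t-\Lambda_\zeta$, hence an interval.

*An upper bound.* For any posterior $\nu$ with mean $\mu$, Jensen's inequality gives

$$G(\mu)\le P_t(\mu)\le\int P_t\,d\nu.\tag{4}$$

Averaging over signals gives $\mathbb E[G(\mu)]\le\Phi(t):=\mathbb E[P_t(\theta)]$.

*A minimizer exists.* The function $\Phi$ is finite because $F$ has finite variance. It is convex because $P_t(x)$ is a maximum of affine functions of $t$. Also $\Phi(t)\ge\mathbb E[\max\{0,\Lambda_\zeta(\theta)\}]$. This bound tends to infinity with $|t_\zeta|$, since $F$ has mass on both sides of $\zeta$. So $\Phi$ has a minimizer, which we denote by $t$.

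*The bound is attained.* Call measurable weights $\pi_\emptyset(x)$ and $(\pi_\zeta(x))_\zeta$ admissible if they are nonnegative, sum to one, and satisfy two conditions: $\pi_\emptyset(x)=0$ unless $P_t(x)=G(x)$, and $\pi_\zeta(x)=0$ unless $x\in I_\zeta$. The admissible weights form a bounded, closed, convex subset of a product of copies of $L^2(F)$, which is weakly compact. Therefore

$$\mathcal K=\big\{\big(\mathbb E[\pi_\zeta(\theta)(\theta-\zeta)]\big)_{\zeta\in Z_F}:\ \pi\text{ admissible}\big\}$$

is compact and convex.

Fix a direction $u\in\mathbb R^{Z_F}$. The directional derivative of $P_t(x)$ in $t$ is the largest derivative among the terms that attain the maximum. These derivatives are $0$ for $G$ and $u_\zeta(x-\zeta)$ for $\Lambda_\zeta$. Dominated convergence gives

$$\max_{z\in\mathcal K}u\cdot z=\Phi'(t;u)\ge0 .$$

This holds for every $u$, so separation implies $0\in\mathcal K$.

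Take admissible weights that produce $0$. Reveal $\theta$ with probability $\pi_\emptyset(\theta)$, and send message $\zeta$ with probability $\pi_\zeta(\theta)$. Each message $\zeta$ that is used has mean $\zeta$. The value of this signal is

$$\mathbb E\Big[\pi_\emptyset G(\theta)+\sum_\zeta\pi_\zeta G(\zeta)\Big]
=\mathbb E\Big[\pi_\emptyset G(\theta)+\sum_\zeta\pi_\zeta\Lambda_\zeta(\theta)\Big]=\Phi(t).$$

This proves part 1 and the first claim of part 3.

*All optimal signals.* A signal and a vector $t$ both attain (1) exactly when (4) holds with equality for almost every posterior. For a point mass, this means $P_t=G$ at that state.

For a nondegenerate $\nu$, equality in Jensen's inequality makes $P_t$ affine near $\mu$. Then $G$ lies below an affine function near $\mu$ and touches it at $\mu$. Strict convexity rules this out unless $\mu$ is some $\zeta\in Z_F$. When $\mu=\zeta$, we have $G(\zeta)=\int\Lambda_\zeta\,d\nu$, so equality holds exactly when $\nu(I_\zeta)=1$. This proves part 2.

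Finally, $G=\Lambda_\zeta$ at only finitely many points. With part 2, this proves the last claim of part 3. ∎

### A.3. Aligned supports

**Proof of Corollary 1.** On an aligned support, $G$ differs by an affine function from

$$g_J(x)=A(x-\mu_c)^2+J\mathbf 1\{x\le\mu_c\}.$$

The proof of Proposition 1 uses only the properties in Lemma 2, so it applies to $g_J$ for any $J\ge0$. If $Z_F$ is empty, it gives full disclosure.

Otherwise there is one line. Replacing a positive slope by zero weakly lowers $P_t$ everywhere, so we may write the slope as $-Aw_-$ with $w_-\ge0$. Let $w_+>0$ solve $w_+(w_++w_-)=J/A$. With $u=x-\mu_c$,

$$
\Lambda_{\mu_c}(x)-g_J(x)=\begin{cases}-Au(u+w_-),&u\le0,\\ A(w_+-u)(u+w_++w_-),&u>0.\end{cases}
$$

Hence $I_{\mu_c}=I\cap\Theta$. The only ties with $g_J$ are at the endpoints of $I$ and at $\mu_c$, and pooling the state $\mu_c$ changes nothing. Proposition 1 now gives the optimal signal.

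For atomless $F$, part 2 shows that any solution of (2) is optimal. Parts 2 and 3 show that the posterior mean is almost surely the same function of $\theta$ under every optimal signal.

For uniform $F$, the balance condition makes the pooled states symmetric about $\mu_c$. A centered pool of half-width $w$ gains $(Jw-2Aw^3/3)/(\theta_H-\theta_L)$ over full disclosure. Maximizing over feasible $w$ gives the formula. ∎

### A.4. Nested pooling

**Proof of Proposition 2.** Here $b=-1/144$, $k=11/144$, $\mu_-=2/3$, and $\mu_3=5/7$. On the support,

$$
144\,G(x)=\begin{cases}18x^2,&x<2/3,\\40x^2-2,&2/3\le x<5/7,\\29x^2+10x-1,&x\ge5/7 .\end{cases}
$$

The line $\Lambda$ through $G$ at the two thresholds satisfies $144\Lambda(x)=\frac{142}9+\frac{2276}{21}(x-\frac23)$. This expression exceeds $8$ at $3/5$ and exceeds $30$ at $4/5$, while $144G$ equals $6.48$ and $25.56$ there. By strict convexity, $\Lambda>G$ on the support except at the two thresholds.

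Thus $\mathbb E[G(\mu)]\le\Lambda(7/10)$, with equality exactly when $\mu\in\{2/3,5/7\}$ almost surely. The inner message has probability $3/10$ and mean $2/3$. The outer message therefore has mean $5/7$, and the bound is attained.

A partition into intervals that induces only two means has two cells, up to null sets. Their means differ by $1/10$, whereas $5/7-2/3=1/21$. ∎

### A.5. Worker acceptance

**Proof of Proposition 3.** By Lemma 1(4), worker $i$ gains $Av+J_i(p-p_0)$ over direct exchange, where $p_0=\mathbf 1\{\mathbb E[\theta]\le\mu_c\}$. If $p_0=0$, every signal is acceptable and $J^A=J$. Suppose $p_0=1$. Acceptance then means

$$Av+\bar Jp\ge\bar J.\tag{5}$$

The signal $\sigma(\bar J)$ maximizes the left side, and direct exchange attains $\bar J$. So $\sigma(\bar J)$ is acceptable.

*Continuity.* Let $J_n\to J'>0$, with solutions $(w_-^n,w_+^n)$ of (2). The sequence $w_+^n$ is bounded. It cannot have limit point zero: along such a subsequence $w_-^n\to\infty$, and the balance condition would give $\mathbb E[(\theta-\mu_c)\mathbf 1\{\theta\le\mu_c\}]=0$. Since $F$ is atomless, every limit point solves (2) at $J'$. Dominated convergence and uniqueness show that $(v,p)$ is continuous in $J'$. Hence $J^A$ exists.

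*Optimality.* The claim is immediate if $J^A=J$. Otherwise continuity makes (5) an equality at the pair $(v^*,p^*)$ induced by $\sigma(J^A)$. For any acceptable $(v,p)$,

$$A(v-v^*)+J^A(p-p^*)\le0\le A(v-v^*)+\bar J(p-p^*).$$

If $J^A<\bar J$, these inequalities give $p\ge p^*$, and hence $A(v-v^*)+J(p-p^*)\le0$. If $J^A=\bar J$, then $(v,p)$ also maximizes $Av+\bar Jp$, so it equals $(v^*,p^*)$. ∎

### A.6. Optimal timing

**Proof of Proposition 4.** Let $\mu$ be the posterior mean after the first signal, and $M\ge1$ the mean after both. Given the first signal, reports are independent of the second. Parts 1, 2, and 4 of Lemma 1 therefore apply with $M$ in place of $\mu$, and a worker averages the reporting cost over $M$. Expected firm loss is

$$L^f+A\{\operatorname{Var}(\theta)-\operatorname{Var}(M)\}-\sum_i\mathbb E[\Delta_i-\Delta_i^{\rm fact}].\tag{6}$$

*A bound for any reporting rule.* Fix $M$. Suppose a report leaves $X_i=1$ with probability $\pi\in(0,1)$, and let $t_+$ and $t_-$ be the mean types given the report and each sign. Also revealing $X_i$ raises that report's conditional contribution to $\Delta_i$ by

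$$\pi(1-\pi)(2M+t_++t_-)\{2kM+b(t_++t_-)\}\ge0 .$$

Once $X_i$ is revealed, $\Delta_i=\Delta_i^{\rm fact}+b\operatorname{Var}(\widehat T_i)$, where $\widehat T_i$ is the posterior mean type. Hence $\Delta_i-\Delta_i^{\rm fact}\le4b^+S_i$.

*A bound above the threshold.* Suppose $\mu>\mu_c$ and $0<q_i<1$. We show that $\Delta_i\le\Delta_i^{\rm fact}$ in every equilibrium. The four private states have targets $\pm u$ and $\pm l$, where $u=M+1$ and $l=M-1$. By Lemma 1(1), a worker with target $d$ chooses the report whose prediction $P$ maximizes

$$U_d(P)=\mathbb E[2dP-\kappa P^2\mid s].$$

A direct calculation gives

$$U_l(u)-U_l(l)=4(\mu/\mu_c-1).\tag{7}$$

Suppose the state with target $u$ sends a report of its own. The prediction $P$ induced by state $l$ is then an average of $l$, $-l$, and $-u$, so $P\le l$. The function $2lP-\kappa P^2$ increases on $P\le l$. Thus $U_l(P)\le U_l(l)<U_l(u)$, a contradiction. By symmetry, $-u$ does not send a report of its own either. Two cases remain.

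- The two high states send different reports. Each then shares its report with exactly one low state, so the rule is factual or product. By (3), $\Delta_i^{\rm fact}-\Delta_i^{\rm prod}=4S_i(kM^2-b)\ge0$.
- The two high states send the same report. If the low states also share a report, all predictions vanish and $\Delta_i=0\le\Delta_i^{\rm fact}$. Otherwise one low state, say $l$, is alone, and the high states induce $-cl$ for some $c\in[0,1]$. Then $U_u(l)>0\ge U_u(-cl)$, which contradicts equilibrium.

*The value.* By these two bounds, (6) is at least $L^f-J\Pr(\mu\le\mu_c)$. Let $E=\{\mu\le\mu_c\}$. Then

$$\int_0^{\Pr(E)}\big(F^{-1}(u)-\mu_c\big)du\le\mathbb E[(\theta-\mu_c)\mathbf 1_E]\le0,$$

so $\Pr(E)\le\bar p$.

Under the stated policy $M=\theta$, and the low announcement has mean at most $\mu_c$. Reporting the wrong sign never helps, because $U_d(P)\ge U_d(-P)$ whenever $dP\ge0$. So factual reporting is always an equilibrium, with unused reports interpreted like a used one. Under full reporting, the high type is truthful because $U_u(u)>U_u(l)$. The low type is truthful after the low announcement by (7). The bound is therefore attained.

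*Comparison with early signals.* The policy maximizes both $\operatorname{Var}(M)$ and $\Pr(\mu\le\mu_c)$, so Lemma 1(4) gives the claim for workers. If $J>0$, an early signal can tie for the firm only by revealing $\theta$ and having $p=\bar p$. When $\mu_c$ is interior to $\Theta$, full revelation gives $p=F(\mu_c)<\bar p$. ∎

### A.7. Endogenous forwarding

We first describe a construction used in both remaining proofs. Take compact intervals $C_0<C_1$ of positive probability. Draw $\theta_0$ and $\theta_1$ independently from $F$ conditioned on $C_0$ and $C_1$, and let $\theta$ equal each with probability $1/2$. A positive multiple of this law of $\theta$ is dominated by $F$. Hence there is a *paired signal* that announces such a pair with positive probability and otherwise reveals $\theta$.

Write $\delta=\theta_1-\theta_0$ and $V_i=(X_i+\gamma X_j)/(1+\gamma)$.

**Lemma 3 (A forecast that responds to a type).** *Fix a pair and suppose both workers know $X_1$ and $X_2$. Let $y\in\{0,1\}$ be the index of the true state, except that $y=1$ with probability $\eta$ when $\theta=\theta_0$ and $T_1=1$. Both workers see $y$, and worker 1 also sees $\theta$. Put $\pi=\eta q_1<1$. Relative to full disclosure with factual reporting, firm loss falls by*

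$$\frac{\pi}{1+\pi}\Big\{\lambda\delta(1-q_1)-\frac{\alpha\delta^2}2+\frac{4b\pi(1-q_1)^2}{1-\pi}\Big\}.\tag{8}$$

*Conditional on $X_1=X_2$, the coefficients are $\alpha=R:=(1-\gamma)(1+2\gamma-\gamma^2)/2$ and $\lambda=\gamma(1-\gamma)^2$. Averaged over the local conditions, they are*

$$\alpha=\frac{(1-\gamma)(1+4\gamma^2-\gamma^4)}{2(1+\gamma)^2},\qquad\lambda=\kappa^2(1-\gamma)^2(2+\gamma).$$

**Proof.** Let $\widehat\theta$ and $\widehat T$ be the means of $\theta$ and $T_1$ given $y$. The best responses $a_i=\mathbb E_i[(1-\gamma)D_i+\gamma a_j]$ have the solution

$$a_1=(1-\gamma)D_1+\gamma\bar a,\qquad a_2=\bar a+(1-\gamma)(T_2-m_2)X_2,\qquad
\bar a=\widehat\theta V_2+\kappa\widehat TX_1+\frac{m_2X_2}{1+\gamma}.$$

Condition on $(X_1,X_2)$, and put $W=\gamma(2-\gamma)X_1+X_2$. The part of expected firm loss that depends on the rule for $y$ is

$$\mathbb E\big[R\bar a^2-(1-\gamma)\bar a\{\theta W+\gamma(1-\gamma)T_1X_1\}\big].$$

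The means of $\widehat\theta$ and $\widehat T$ are fixed. So, up to a constant, this equals

$$-\alpha\operatorname{Var}(\widehat\theta)-\lambda\operatorname{Cov}(\widehat\theta,\widehat T)-b\operatorname{Var}(\widehat T),$$

where

$$\alpha=(1-\gamma)V_2W-RV_2^2,\qquad\lambda=(1-\gamma)X_1\{\gamma(1-\gamma)V_2+\kappa W\}-2R\kappa X_1V_2,$$

and we used $\gamma(1-\gamma)^2\kappa-R\kappa^2=b$.

The pair $(X_1V_2,X_1W)$ equals $(1,1+2\gamma-\gamma^2)$ when the conditions agree. It equals $\big(-\frac{1-\gamma}{1+\gamma},-(1-\gamma)^2\big)$ when they disagree. Substitution gives the stated coefficients.

The benchmark is the case $\eta=0$. Finally, $\Pr(y=1)=(1+\pi)/2$, and Bayes' rule gives

$$\operatorname{Var}(\theta)-\operatorname{Var}(\widehat\theta)=\frac{\pi\delta^2}{2(1+\pi)},\quad
\operatorname{Cov}(\widehat\theta,\widehat T)=\frac{\pi\delta(1-q_1)}{1+\pi},\quad
\operatorname{Var}(\widehat T)=\frac{4\pi^2(1-q_1)^2}{1-\pi^2}.$$

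These yield (8). ∎

**Proof of Proposition 5.** Since $J=0$, optimal early disclosure has loss $L^f$. Use a paired signal with $C_0$ and $C_1$ small neighborhoods of $3$ and $3+6(1-\gamma)/5$. After a revealed state, use factual reporting and unchanged forwarding, which is an equilibrium by SW's Proposition 4.

After a pair, worker 1 reports $(T_1,X_1)$ and worker 2 reports $X_2$. Worker 2's unused reports are treated and interpreted like a used one. Processor 2 delivers the reported sign and the true index of the state. Processor 1 delivers the reported sign and an index that equals 1 if either $\theta=\theta_1$ or the reported type is high.

Worker 1 can compute the label that worker 2 receives. The information is thus that of Lemma 3 with $\eta=1$.

Actions and deviation losses extend continuously in $(q,\theta_0,\theta_1)$ to the point

$$q=(0,0),\qquad\theta_0=3,\qquad\delta=6(1-\gamma)/5 .$$

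We show that at this point all incentives are strict, apart from duplicate reports. Put $e_n=\theta_n-1$, so that $e_0=2$ and $e_1\le2.6$. A low-type recipient $j$ of index $n$ and sign $\widetilde X$ chooses $e_n(X_j+\gamma\widetilde X)/(1+\gamma)$.

*Worker incentives.* By the time of acting, a worker whose coworker is low knows the state and the coworker's action. The optimized loss is therefore $\gamma(1-\gamma)\mathbb E(D_i-a_j)^2$. For any type claim, a false sign strictly raises this loss, because $(\theta+T_i)e_n>0$.

Worker 1's type claim matters only at $\theta_0$. It selects $e_0$ or $e_1$, and the worker prefers the one nearer to

$$(3+T_1)\frac{\gamma(1+\gamma)}{1+\gamma^2}.$$

For the low type this number is below $e_0$. For the high type it is at least $2.4$, while the midpoint $e_0+\delta/2$ is at most $2.3$. Both types report truthfully.

*Processor incentives.* Processor $i$ changes only $a_j$. It minimizes the mean squared distance from $a_j$ to

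$$a^\circ=\frac{(1-\gamma)\theta X_j+2\gamma a_i}{1+\gamma}.$$

The coefficient of $X_i$ in $a_i$ is positive, so for either index the correct sign is strictly better. The processor then chooses the $e_n$ nearest to $e^\circ=\mathbb E[a^\circ V_j]/\mathbb E[V_j^2]$.

Put $e=\theta-1$ and $N=(1+\gamma)(1+\gamma^2)$. When the source is low, $a_i=eV_i$. This covers processor 1 after a low report and, at $q=0$, processor 2 after any report. Then

$$e^\circ-e=\frac{(1-\gamma)\{1+\gamma-\gamma(1-\gamma)e\}}{N}>0 .$$

So index 1 is strictly best at $\theta_1$. At $\theta_0$,

$$e^\circ-e_0=\frac{1-\gamma}2\Big\{1+\frac{(1-\gamma)^3}{N}\Big\}\le\frac8{15}(1-\gamma)<\frac\delta2,$$

so index 0 is strictly best.

When worker 1 is high, $a_1=eV_1+2(1-\gamma)X_1+\gamma(e_1-e)V_2$. The second term raises $e^\circ$ by

$$\frac{4\gamma^2(1-\gamma)}{1+\gamma^2}\ge\frac45(1-\gamma)>\frac\delta2,$$

and the third term does not lower it. Index 1 is strictly best in both states.

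*The gain.* At the same point, the braces in (8) equal

$$\frac{\delta(1-\gamma)^2}{10(1+\gamma)^2}\,(3\gamma^4+10\gamma^3+8\gamma^2-3).$$

This is positive for $\gamma\ge1/2$. By continuity, the incentives hold and the braces stay bounded away from zero for all $q\in(0,\bar q)^2$ and all pairs in sufficiently small $C_0\times C_1$. These choices depend only on $\gamma$. Since $\pi=q_1$ and a pair is announced with positive probability, the gain is at least $Cq_1$. ∎

### A.8. Committed mediation

**Proof of Proposition 6.**

*An identity.* Under complete information the actions are $a_i^c=(D_i+\gamma D_j)/(1+\gamma)$. Let $L^c$ be the resulting expected firm loss. For an equilibrium of any mechanism with finite firm loss, put

$$x_i=a_i-a_i^c,\qquad\rho_i=x_i-\gamma x_j=a_i-(1-\gamma)D_i-\gamma a_j .$$

Optimality of $a_i$ says that $\rho_i$ has mean zero given worker $i$'s final information. Define

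$$n_i=(1-2\kappa)T_iX_i+\kappa\{2a_i^c-\theta(X_1+X_2)\},\qquad Q(x)=\frac{1+\gamma}2(x_1^2+x_2^2)-2\gamma x_1x_2 .$$

At $a^c$,

$$\frac{\partial L}{\partial a_i}=(1-\gamma)\{T_iX_i+\kappa(D_i-D_j)\}=n_i-\gamma n_j .$$

Expanding the quadratic $L$ gives $L(a)-L(a^c)=Q(x)+\sum_in_i\rho_i$. Hence, for any square-integrable $\psi_i$ known to worker $i$,

$$\mathbb E[L]-L^c=\mathbb E\Big[Q(x)+\sum_i(n_i-\psi_i)\rho_i\Big].\tag{9}$$

*Part 1 when the early optimum is factual.* Suppose $J=0$ or $\theta_L\ge\mu_c$, so the early optimum has loss $L^f$. The support of an atomless prior has no isolated points. We can therefore choose a paired signal with $\theta_0>1$ and $0<\delta<2\gamma(1-\gamma)(1-q_1)$ throughout $C_0\times C_1$.

After a pair, worker 1 privately reports $(T_1,X_1)$ and worker 2 reports $X_2$. The mediator relays both signs. If they disagree, it reveals $\theta$. If they agree, it uses the rule of Lemma 3 with a small $\eta>0$. Since $R\le1-\gamma$, expression (8) is positive for small $\eta$.

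At $\eta=0$, a false sign is strictly harmful because $\theta_0>1$. It remains so for small $\eta$, whatever type is claimed.

With a true sign, worker 1's type claim matters only when the signs agree, $\theta=\theta_0$, and the $\eta$-lottery succeeds. Put $\bar m=(m_2+\gamma m_1)/(1+\gamma)$. In that event a high claim moves $X_1\bar a$ from $\theta_0+\bar m$ to $\theta_1+\bar m$, up to $O(\eta)$. The worker's loss changes by

$$\gamma(1-\gamma)\,\delta\,\{\delta-2(T_1-\bar m)\}+O(\eta).$$

This is positive for the low type. It is negative for the high type, because $2(1-\bar m)\ge4\kappa(1-q_1)>\delta$. By compactness, one $\eta$ serves for all pairs.

*Part 1 when the support straddles the threshold.* If $J>0$ and $\theta_L<\mu_c<\theta_H$, Proposition 4 gives a strict improvement.

*Part 1 when the early optimum is complete information.* The remaining case has $J>0$, $\theta_H\le\mu_c$, and $\gamma\ge1/3$. The early optimum has loss $L^c$.

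Start from the mechanism that collects full reports and then reveals everything. Since $\theta>1$ almost surely and $\mathbb E[\theta]<\mu_c$, the comparisons in Appendix A.6 make truthful reporting strictly optimal. Choose $C_0$ and $C_1$ so that $0<\delta<2\kappa$ for all pairs.

When the reported signs agree, let the mediator, on an event of small probability, announce only the common sign and a pair $(\theta_0,\theta_1)$. Choose this event so that, given the announcement, $(\theta,T_1,T_2)$ equals

- $(\theta_0,1,1)$ with probability $\varepsilon$;
- each of $(\theta_1,1,-1)$ and $(\theta_1,-1,1)$ with probability $(1-\varepsilon)/2$.

This is feasible when the event is rare enough, because $q\in(0,1)^2$. Actions and losses are bounded, so truthful reporting also remains optimal when the event is rare enough.

Take the common sign to be $+1$. The best-response equations after the announcement give actions within $O(\varepsilon)$ of the complete-information actions in the two mixed profiles. Thus $x=O(\varepsilon)$ in those profiles. In the profile $(\theta_0,1,1)$, we have $x_1=x_2=\delta-2\kappa+O(\varepsilon)$.

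Let $\psi_i$ be the value of $n_i$ in the mixed profile with worker $i$'s own type. Then $n_i-\psi_i$ is zero in the mixed profiles and $4\kappa^2$ in the profile $(\theta_0,1,1)$. By (9), applied conditional on the announcement, firm loss changes by

$$\varepsilon(1-\gamma)(\delta-2\kappa)\{\delta+2\kappa(4\kappa-1)\}+O(\varepsilon^2).$$

Since $\gamma\ge1/3$ means $\kappa\ge1/4$, this is negative for small $\varepsilon$, uniformly over pairs. Part 1 follows.

*Part 2.* The policy of Proposition 4 attains $L^c$. We choose $\psi_i$ so that the integrand in (9) is nonnegative. Put $w=\gamma^2(1-3\gamma)/2$ and $z_i=X_ia_i^c-T_i/(1+\gamma)$. Then

$$X_in_i=c\,T_i+\phi_i,\qquad c=1-2\kappa+\frac{2\kappa}{1+\gamma},$$

where

$$
(z_i,\phi_i)=\begin{cases}
\big((1-2\kappa)\theta-\kappa T_j,\ 2\kappa z_i\big),&X_1\ne X_2,\\
\big(\theta+\kappa T_j,\ 2\kappa^2T_j\big),&X_1=X_2 .
\end{cases}
$$

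Let $\bar z=(1-2\kappa)(\mu_c+w)+\kappa$. Define a continuous function $\psi$ as follows:

- $\psi(z)=2\kappa z$ for $z\le\bar z$;
- $\psi(z)=-2\kappa^2$ on $[\mu_c-w-\kappa,\ \mu_c+w-\kappa]$;
- $\psi(z)=2\kappa^2$ for $z\ge\mu_c-w+\kappa$;
- $\psi$ is affine on the two gaps.

The gaps have lengths $2(\gamma^2-w)/(1+\gamma)$ and $2(\kappa-w)$, both positive. By construction $\phi_i=\psi(z_i)$ almost surely. The slopes of $\psi$ are

$$2\kappa,\qquad-\frac{\gamma\{1+2\gamma-\gamma^2+(1-\gamma)w\}}{(1+\gamma)(\gamma^2-w)},\qquad0,\qquad\frac{2\kappa^2}{\kappa-w}.$$

We claim they all lie in $[\tfrac12-\bar\tau,\tfrac12]$, where $\bar\tau=2(1-\gamma)/\gamma$. For $2\kappa$ and $0$ this follows from $\gamma<1/3$. For the other two it reduces to

$$w(4-\gamma-3\gamma^2-2\gamma^3)\le\gamma^2(1-3\gamma)(2+\gamma),\qquad w\le\frac{\gamma(1-3\gamma)}{(1+\gamma)^2}.$$

Both inequalities hold for our $w$.

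Now take

$$\psi_i=X_i\Big\{c\,T_i+\psi\Big(X_ia_i-\frac{T_i}{1+\gamma}\Big)\Big\},$$

which worker $i$ knows. Then $n_i-\psi_i=-(\tfrac12-\tau_i)x_i$ for some $\tau_i\in[0,\bar\tau]$. The integrand in (9) becomes

$$\Big(\frac\gamma2+\tau_1\Big)x_1^2+\Big(\frac\gamma2+\tau_2\Big)x_2^2-\gamma(1+\tau_1+\tau_2)x_1x_2 .$$

This is affine in $(\tau_1,\tau_2)$, so it suffices to check the corners of $[0,\bar\tau]^2$. At $\tau_1=\tau_2=\tau$ the form is nonnegative, because $\gamma/2+\tau\ge\gamma(1+2\tau)/2$. At $(\bar\tau,0)$ it equals

$$\frac{\{(2-\gamma)x_1-\gamma x_2\}^2}{2\gamma},$$

and the last corner is symmetric. Hence $\mathbb E[L]\ge L^c$ under every mechanism.

*The threshold.* For $\gamma<1/3$, take $F=U[\mu_c-w,\mu_c]$. Early full disclosure then gives complete information, which is optimal by part 2. For $\gamma\ge1/3$, part 1 rules out every aligned atomless prior. ∎
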